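\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\GW{\mathcal{GW}}
\def\IGW{\mathcal{IGW}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Invariance and attraction of Galton-Watson trees\\ from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kovchegov and Zaliapin determined, under a regularity condition, the fixed points
and the attractors of Horton pruning among critical and subcritical Galton-Watson
tree measures. We derive both theorems from one inequality for offspring generating
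functions. The inequality holds because two such functions have equal slopes at the
point where they are farthest apart. The proof is self-contained, treats critical and
subcritical trees together, and gives a rate of convergence. We also show that the
regularity condition is necessary for convergence to these attractors.
\end{abstract}

\section{Introduction and motivation}

Horton pruning deletes the leaves of a rooted tree and then suppresses the vertices
of degree two. It underlies the Horton-Strahler ordering of river networks and other
branching structures, and a random tree whose law survives it unchanged is regarded
as self-similar; see the survey \cite{KZsurvey}. For a Galton-Watson tree with
offspring generating function $Q(z)=\sum_m q_mz^m$, the question of self-similarity
leads to the family
\be\label{eq:Iq}
I_q(z)=z+q(1-z)^{1/q},\qquad q\in[1/2,1],
\ee
which goes back to Zolotarev \cite{Zol57} and Neveu \cite{Neveu86}. We write
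$\IGW(q)$ for the corresponding tree measures. This paper gives a short proof of the
two main theorems of Kovchegov and Zaliapin \cite{KZ21} about this family. Both
theorems assume that the ratio
\be\label{eq:h}
h(z)=\frac{Q(z)-z}{(1-z)\big(1-Q'(z)\big)},\qquad z\in[0,1),
\ee
has a limit as $z\to1-$ (Assumption~\ref{asm:reg} in Sect.~\ref{sec:reg}).

\subsection{Invariance}
Burd et al.~\cite{BWW00} proved that, when the offspring variance is finite, only the
critical binary tree $\IGW(1/2)$ is prune-invariant. Kovchegov and Zaliapin
\cite[Thm.~2]{KZ21} showed that under Assumption~\ref{asm:reg} the invariant measures
are exactly $\IGW(q)$ with $q<1$. They solve the invariance equation in terms of an
unknown periodic function, show that this function is constant, and integrate to
recover $Q$. Their result is Thm.~\ref{thm:inv} below.

\subsection{Attraction}
For critical trees with bounded offspring numbers, Burd et al.~\cite{BWW00} showed
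that repeated pruning leads to $\IGW(1/2)$. Under Assumption~\ref{asm:reg} the limit
is $\IGW(q)$ with $q=h(1-)$ \cite[Thm.~3]{KZ21}; this is Thm.~\ref{thm:attr} below.
Let $Q_k$ be the generating function after $k$ prunings. The proof in \cite{KZ21}
finds the limit of $Q_k(0)$ from a recursion for the law of the Horton-Strahler order,
finds the limit of the logarithmic derivative of $Q_k(z)-z$, and passes to the limit
under an integral. Kovchegov, Xu and Zaliapin \cite{KXZ23} extended the attraction
property to other pruning operations, in a work that draws on Karamata's theory of
regular variation.

\subsection{A common inequality}
We prove, with no regularity assumption, that for every $q\in[1/2,1]$ and $k\ge0$,
\be\label{eq:main}
\max_{0\le z\le1}\big|Q_k(z)-I_q(z)\big|\;\le\;\sup_{1-2^{-k}\le x<1}\big|h(x)-q\big|.
\ee
Attraction and both directions of the invariance theorem can be read off from
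\eqref{eq:main}. There are two steps. The first is known from \cite{BWW00,KZ21}:
pruning acts on $h$ by an affine change of variable (Lem.~\ref{lem:prune}). We include
a full proof, which avoids computing the pruned offspring probabilities. The second
step is the new one: $\max|Q-I_q|\le\sup|h-q|$ (Lem.~\ref{lem:comp}). Its proof uses
only that a derivative vanishes at an interior extremum, and it replaces the analytic
arguments described above.

The proofs of the two theorems end with Thm.~\ref{thm:attr}.
Section~\ref{sec:basins} contains complements on which they do not depend.

\section{Preliminaries}

\subsection{Galton-Watson tree measures}
As in \cite{KZ21}, let $\cT^|$ consist of the empty tree $\phi$ (a root with no edges)
and all finite unlabeled rooted trees in which the root has one offspring and no
vertex has degree two. For $T_1,\dots,T_m\in\cT^|$, form the tree $[T_1,\dots,T_m]$ by
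gluing the roots of the $T_i$ into one vertex $v$, joining $v$ to a new root, and
suppressing $v$ if it has degree two. Thus empty entries are ignored, $[\;]$ is the
single edge, and $[T]=T$ for $T\ne\phi$. For a probability measure $\mu$ on nonempty
trees, let $\mu^{[m]}$ be the law of $[T_1,\dots,T_m]$ when the $T_i$ are independent
with law $\mu$. In particular, $\mu^{[1]}=\mu$.

All offspring distributions below have $q_1=0$ and are critical or subcritical, that
is, $Q'(1)=1$ or $Q'(1)<1$. Since $Q'(z)\le zQ'(1)$ and $2(1-q_0)\le Q'(1)$, we have
\be\label{eq:basic}
0\le Q'(z)\le z\quad\text{on }[0,1],\qquad\text{and}\qquad q_0\ge1/2.
\ee
The Galton-Watson measure $\mu=\GW(\{q_m\})$ is the law of the tree in which the root
has one offspring and the other vertices reproduce independently according to
$\{q_m\}$. This tree is almost surely finite. Splitting it at the offspring of the
root gives
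\be\label{eq:GW}
\mu=\sum_{m\ne1}q_m\,\mu^{[m]}.
\ee
A nonempty tree can be written as $T=[T_1,\dots,T_m]$ with $m\ne1$ nonempty entries,
uniquely up to their order. So \eqref{eq:GW} says that
$\mu(T)=n\,q_m\,\mu(T_1)\cdots\mu(T_m)$, where $n$ counts the distinct orderings of
the entries. By induction on the number of edges, \eqref{eq:GW} determines $\mu$, and
$\mu(T)$ is a polynomial, depending only on $T$, in finitely many of the $q_m$.

\begin{Def}[{\bf The measures $\IGW(q)$}]
For $q\in[1/2,1]$, let $\IGW(q)$ be the Galton-Watson measure with the generating
function $I_q$ of \eqref{eq:Iq}.
\end{Def}

This is legitimate: $I_q(1)=1$, $I_q'(0)=0$, and the coefficients
$q(-1)^m\binom{1/q}{m}$, $m\ge2$, are nonnegative because $1\le1/q\le2$. The measure
is critical if $q<1$. It is convenient to allow $q=1$ as well; then $I_1\equiv1$, and
$\IGW(1)=\GW(q_0\!=\!1)$ is the point mass at the single edge.

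\subsection{Horton pruning, self-similarity}
The Horton pruning $\cR(T)$ is obtained by deleting the leaves of $T$ with their edges
and then suppressing all vertices of degree two. It sends $\phi$ and the single edge
to $\phi$, and for $m\ge2$ nonempty entries
\be\label{eq:R}
\cR\big([T_1,\dots,T_m]\big)=\big[\cR(T_1),\dots,\cR(T_m)\big]\ne\phi.
\ee

\begin{Def}[{\bf Pruned measures, prune-invariance}]
Let $\rho_0=\GW(\{q_m\})$. For $k\ge0$, let $\rho_{k+1}$ be the law of $\cR(T)$ given
$\cR(T)\ne\phi$, where $T$ has law $\rho_k$. We call $\rho_0$ Horton prune-invariant,
or self-similar, if $\rho_1$ is defined and equals $\rho_0$.
\end{Def}

If $q_0=1$, nothing survives pruning, so $\rho_1$ is undefined and $\rho_0$ is not
invariant. Statements about the sequence $\rho_k$ therefore presuppose $q_0<1$.

\section{Main results}

\subsection{Regularity condition}\label{sec:reg}
By \eqref{eq:basic}, the ratio $h$ in \eqref{eq:h} is well defined, and $h(0)=q_0$.
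For $\IGW(q)$ it is identically $q$, because
\be\label{eq:Iqprime}
(1-z)\big(1-I_q'(z)\big)=(1-z)^{1/q}.
\ee

\begin{assum}\label{asm:reg}
The function $h$ has a limit $h(1-)$ as $z\to1-$.
\end{assum}

In \cite{KZ21} the assumption is stated as the existence of $S'(1)$, where
\[
S(z)=\frac{Q(z)-zQ'(z)}{1-Q'(z)},\qquad S(1)=1.
\]
Since $1-S(z)=(1-z)\big(1-h(z)\big)$, the two forms agree and $h(1-)=1-S'(1)$. For a
subcritical measure, both $(Q(z)-z)/(1-z)$ and $1-Q'(z)$ tend to $1-Q'(1)>0$, so the
assumption holds with $h(1-)=1$.

\subsection{Pruning and comparison}

\begin{lem}[{\bf Pruning rescales $h$, \cite{BWW00,KZ21}}]\label{lem:prune}
Let $\rho_0=\GW(\{q_m\})$ with $q_0<1$. Then $\rho_1$ is a critical or subcritical
Galton-Watson measure whose generating function satisfies $Q_1'(0)=0$ and $Q_1(0)<1$.
Its ratio \eqref{eq:h} is
\[
h_1(z)=h\big(q_0+(1-q_0)z\big).
\]
\end{lem}

\begin{proof}
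Put $x=q_0+(1-q_0)z$. Let $T=[T_1,\dots,T_X]$, where $X$ has law $\{q_m\}$, the $T_i$
have law $\rho_0$, and all are independent. The tree survives pruning exactly when
$X\ne0$. Each $\cR(T_i)$ is empty with probability $q_0$ and otherwise has law
$\rho_1$. Conditioning on the number of nonempty entries on the right of \eqref{eq:R},
we get
\[
\rho_1=\sum_{m\ge0}g_m\,\rho_1^{[m]},\qquad
G(z):=\sum_{m\ge0}g_mz^m={\sf E}\big[x^X\,\big|\,X\ne0\big]=\frac{Q(x)-q_0}{1-q_0}.
\]
The term $m=1$ is $g_1\rho_1$, with $g_1=Q'(q_0)<1$. Move it to the left and divide by
$1-g_1$. The result is equation \eqref{eq:GW} for $\rho_1$, with generating function
\be\label{eq:Q1}
Q_1(z)=\frac{G(z)-g_1z}{1-g_1}=z+c\,\big(Q(x)-x\big),\qquad
c=\frac1{(1-q_0)(1-g_1)}.
\ee
It has no linear term, and $Q_1(0)<1$ because $g_2>0$. Differentiating gives
$1-Q_1'(z)=c(1-q_0)\big(1-Q'(x)\big)$. Hence $Q_1'(1)\le1$ and, as
$(1-q_0)(1-z)=1-x$, also $h_1(z)=h(x)$.
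\end{proof}

\begin{lem}[{\bf Comparison}]\label{lem:comp}
For every critical or subcritical offspring distribution with $q_1=0$ and every
$q\in[1/2,1]$,
\[
\max_{[0,1]}|Q-I_q|\le\sup_{[0,1)}|h-q|.
\]
\end{lem}

\begin{proof}
The difference $D=Q-I_q$ vanishes at $1$, so $|D|$ attains its maximum at some
$z\in[0,1)$. There $Q'(z)=I_q'(z)$: either $z$ is an interior extremum of $D$, or
$z=0$ and both sides vanish. By \eqref{eq:h} and \eqref{eq:Iqprime}, at this point
$Q(z)-z=h(z)(1-z)^{1/q}$. Therefore
\[
|D(z)|=|h(z)-q|\,(1-z)^{1/q}\le|h(z)-q|.\qedhere
\]
\end{proof}

\begin{prop}[{\bf Distance to $\IGW(q)$}]\label{prop:main}
Let $q_0<1$. Every $\rho_k$ is a Galton-Watson measure, and its generating function
$Q_k$ satisfies \eqref{eq:main} for all $q\in[1/2,1]$. Under Assumption~\ref{asm:reg},
the number $q=h(1-)$ lies in $[1/2,1]$ and $Q_k\to I_q$ uniformly on $[0,1]$.
\end{prop}

\begin{proof}
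Apply Lem.~\ref{lem:prune} $k$ times. The ratio \eqref{eq:h} of $Q_k$ is
\be\label{eq:hk}
h_k(z)=h\big(1-p_k(1-z)\big),\qquad p_k=\prod_{i=0}^{k-1}\big(1-Q_i(0)\big),
\ee
and $0<p_k\le2^{-k}$ by \eqref{eq:basic}. Lemma~\ref{lem:comp} for $Q_k$ now gives
\eqref{eq:main}. Under Assumption~\ref{asm:reg}, $q=h(1-)$ is the limit of
$h(1-p_k)=Q_k(0)\in[1/2,1]$, and for this $q$ the right side of \eqref{eq:main} tends
to zero.
\end{proof}

\begin{rem}[{\bf Geometry of the comparison}]
The tangent to the graph of $Q$ at $z$ meets the diagonal at abscissa $S(z)$. In other
words, $S$ is the Newton map for the equation $Q(z)=z$; see \cite{ELS14} for the link
between Newton's method and Horton-Strahler orders. Where the graphs of $Q$ and $I_q$
are farthest apart, their tangents are parallel, with slope in $[0,1)$. The vertical
gap between two such lines is at most the gap between the abscissas at which they meet
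the diagonal. Examining an extremum of a difference is, of course, the classical
device behind comparison principles for differential equations.
\end{rem}

\subsection{Invariant Galton-Watson measures}

\begin{thm}[{\bf Invariance, \cite[Thm.~2]{KZ21}}]\label{thm:inv}
Let $\rho_0=\GW(\{q_m\})$ be critical or subcritical, with $q_1=0$, and let
Assumption~\ref{asm:reg} hold. Then $\rho_0$ is Horton prune-invariant if and only if
$q_0\in[1/2,1)$ and $\rho_0=\IGW(q_0)$.
\end{thm}

\begin{proof}
If $\rho_0$ is invariant, then $q_0<1$ and $Q_k=Q$ for all $k$. So $Q=I_q$ by
Prop.~\ref{prop:main}, and $q=Q(0)=q_0$. Conversely, if $Q=I_q$ with $q<1$, then
$h\equiv q$, and \eqref{eq:main} with $k=1$ gives $Q_1=Q$.
\end{proof}

\subsection{Attractors}

\begin{thm}[{\bf Attraction, \cite[Thm.~3]{KZ21}}]\label{thm:attr}
Let $\rho_0=\GW(\{q_m\})$ with $q_1=0$ and $q_0<1$. If $\rho_0$ is critical and
satisfies Assumption~\ref{asm:reg}, then
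\be\label{eq:conv}
\lim_{k\to\infty}\rho_k(T)=\IGW(q)(T)\qquad\text{for every }T\in\cT^|,
\ee
where $q=h(1-)=1-S'(1)$. If $\rho_0$ is subcritical, then \eqref{eq:conv} holds with
$q=1$, so that the limit is the point mass $\GW(q_0\!=\!1)$.
\end{thm}

\begin{proof}
In both cases $h(1-)=q$ (Sect.~\ref{sec:reg}), so $Q_k\to I_q$ by
Prop.~\ref{prop:main}. Hence each coefficient of $Q_k$ converges to that of $I_q$.
(This is the continuity theorem \cite[Sect.~XI.6]{Feller}. A power series with
coefficients in $[0,1]$ is within $z/(1-z)$ of its constant term, so pointwise
convergence on $(0,1)$ forces the constant terms to converge; subtract them, divide by
$z$, and repeat.) Finally, $\rho_k(T)$ is a fixed polynomial in finitely many of these
coefficients.
\end{proof}

\begin{ex}[{\bf Rate of convergence}]
For the critical ternary tree, $Q(z)=(2+z^3)/3$ and
$h(z)-\frac12=\frac{1-z}{6(1+z)}$. Inequality \eqref{eq:main} reads
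\[
\max_{0\le z\le1}\Big|Q_k(z)-\frac{1+z^2}2\Big|\le\frac1{6\,(2^{k+1}-1)}.
\]
Equality holds for $k=0$, so the constant in Lem.~\ref{lem:comp} cannot be improved.
\end{ex}

\subsection{Basins of attraction}\label{sec:basins}
We first recover the tail criteria of \cite{KZ21}.

\begin{cor}[{\bf Tail criteria, \cite[Cors.~4 and 5]{KZ21}}]
Let $\rho_0=\GW(\{q_m\})$ be critical, with $q_1=0$. Then \eqref{eq:conv} holds
\begin{description}
\item[(a)] with $q=1/\alpha$, if $q_m\sim Cm^{-\alpha-1}$ for some $\alpha\in(1,2]$
and $C>0$;
\item[(b)] with $q=1/2$, if $\sum m^2q_m<\infty$;
\item[(c)] with $q=1/2$, if Assumption~\ref{asm:reg} holds and
$\sum m^\beta q_m<\infty$ for all $\beta\in(1,2)$.
\end{description}
\end{cor}

\begin{proof}
Let $\psi(t)=Q(1-t)-1+t$. Then $\psi(0)=\psi'(0)=0$, $\psi''(t)=Q''(1-t)$, and
$h(1-t)=\psi(t)/\big(t\psi'(t)\big)$.

In (a), the coefficients of $Q''$ are asymptotic to $Cm^{1-\alpha}$. Compare them with
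those of $(1-z)^{\alpha-2}$ if $\alpha<2$, or of $-\ln(1-z)$ if $\alpha=2$. Both
series diverge at $z=1$, so as $t\to0+$ we get $\psi''(t)\sim C't^{\alpha-2}$ or
$\psi''(t)\sim C\ln(1/t)$, respectively, with $C'>0$. In (b),
$\psi''(t)\to Q''(1)\in(0,\infty)$. In each case, integrating twice gives the stated
value of $q=h(1-)$.

In (c), let $q=h(1-)$. The bound $(1-t)^m-1+mt\le\min\{mt,(mt)^2\}\le(mt)^\beta$ gives
$\psi(t)=O(t^\beta)$, while $\ln\psi(t)/\ln t\to1/q$ by L'H\^opital's rule. So
$1/q\ge\beta$ for all $\beta\in(1,2)$, and $q=1/2$.
\end{proof}

The next statement is a converse to Thm.~\ref{thm:attr}. Together they show that the
basin of $\IGW(q)$ consists exactly of the measures with $q_0<1$ and $h(1-)=q$.

\begin{prop}[{\bf Necessity of the regularity condition}]\label{prop:converse}
Let $q_0<1$. If \eqref{eq:conv} holds for some $q\in[1/2,1]$, then
Assumption~\ref{asm:reg} holds and $h(1-)=q$.
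\end{prop}

\begin{proof}
A Galton-Watson measure gives mass $q_0$ to the single edge, and mass $q_mq_0^m$ to the
tree with one branching vertex and $m\ge2$ leaves. So \eqref{eq:conv} implies that the
coefficients of $Q_k$ converge to those of $I_q$. As they are bounded, $Q_k$ and
$Q_k'$ converge uniformly on $[0,b]$ for each $b<1$. By \eqref{eq:basic}, $h_k\to q$
uniformly there.

Let $a_k=Q_k(0)$, so that $a_k\to q$. By \eqref{eq:hk}, the values of $h$ on
$[1-p_k,1-p_{k+1}]$ are the values of $h_k$ on $[0,a_k]$. The former intervals tile
$[0,1)$, so it suffices to show that $\sup_{[0,a_k]}|h_k-q|\to0$. If $q<1$, this
follows by taking $b\in(q,1)$.

For $q=1$ we use an inequality valid for any $Q$ with $q_0<1$. The function
\[
u(z)=\frac{1-h(z)}{1-z}=\frac1{1-Q'(z)}\,\frac{d}{dz}\,\frac{1-Q(z)}{1-z}
\]
is nonnegative and nondecreasing, because the series $(1-Q(z))/(1-z)$ has nonnegative
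coefficients. The function $v(z)=(1-z)\big(1-h(z)\big)=1-S(z)$ is then nonnegative as
well. It is nonincreasing, because $Q(z)\ge z$ and
$S'(z)=(Q(z)-z)\,Q''(z)/(1-Q'(z))^2$. Hence, for $z\in[0,q_0]$,
\[
\big(1-h(z)\big)^2=u(z)v(z)\le u(q_0)v(0)=1-h(q_0).
\]
Applied to $Q_k$, this gives $\sup_{[0,a_k]}(1-h_k)^2\le1-h_k(a_k)=1-a_{k+1}\to0$.
\end{proof}

\section{Discussion}
The idea that pruning magnifies a neighborhood of $z=1$ is due to Kovchegov and
Zaliapin \cite[Rem.~6 and proof of Thm.~3]{KZ21}. The simplification lies in the way
back from $h$ to $Q$. Viewed as a differential equation, \eqref{eq:h} is singular at
$z=1$, and solving it along the sequence $Q_k$ requires control of initial values and
of integrals. Lemma~\ref{lem:comp} evaluates the equation at one point instead. As a
result, the proofs of Thms.~\ref{thm:inv} and \ref{thm:attr} involve no
Horton-Strahler orders, periodic functions, integrals or regular variation, and the
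estimate is uniform on $[0,1]$.

Lemma~\ref{lem:comp} makes no reference to pruning, so it applies to other reductions.
Duquesne and Winkel \cite{DW07,DW19} showed that Bernoulli leaf coloring and
hereditary reduction, conditioned on survival, produce Galton-Watson trees with
generating function
\[
\widetilde Q(z)=z+\frac{Q(1-p+pz)-(1-p+pz)}{p\,\big(1-Q'(1-p)\big)},
\]
where $p$ is the survival probability. The same formula holds for the generalized
dynamical pruning \cite{KXZ23}. It has the form \eqref{eq:Q1}, so Lem.~\ref{lem:comp}
gives $\max|\widetilde Q-I_q|\le\sup_{[1-p,1)}|h-q|$. Under Assumption~\ref{asm:reg},
letting $p\to0$ yields the attraction of tree shapes studied in \cite{KXZ23}, with an
error bound.

Assumption~\ref{asm:reg} cannot be dropped from Thm.~\ref{thm:inv}: the Discussion of
\cite{KZ21} presents invariant measures outside the family \eqref{eq:Iq}, suggested by
a referee of that paper. The Tokunaga coefficients and the Horton law for $\IGW(q)$
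are a separate computation \cite[Lem.~10]{KZ21}, which we have not revisited.

\end{document}
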